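# A short proof of the variable packet-error coding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Fan, Kosut and Wagner on variable packet-error coding, with the same constants and the same range of parameters. The packets are points on a polynomial curve in Euclidean space, each sent with the table of pairwise distances. The decoder outputs the symbols on which all possible sources agree. The analysis is one lemma, proved by taking a minimal cover and counting the roots of one polynomial.

## 1. The theorem

Fix an alphabet $\mathcal X$ of size $K\ge2$ and integers $N>T\ge1$, and write $[N]=\{1,\dots,N\}$. A *code* encodes each source $x\in\mathcal X^n$ as $N$ packets in $\mathcal X^\ell$. Its *rate* is $\ell/n$. An adversary may alter up to $T$ packets. The decoder then outputs a word in $(\mathcal X\cup\{e\})^n$, where $e$ denotes an erasure.

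The *distortion* is infinite if some unerased symbol is wrong, and otherwise is the fraction of erasures. Let $D_T$ be its maximum over all sources and all actions of the adversary. A code is *feasible* if it outputs $x$ whenever no packet is altered. A pair $(R,D)$ is *achievable* if, for every $\varepsilon>0$, some feasible code has rate at most $R+\varepsilon$ and $D_T\le D+\varepsilon$. Put

$$
F=T+\left\lfloor \frac{T^2}{4}\right\rfloor+1=\left\lfloor\frac{(T+2)^2}{4}\right\rfloor=\max_{r\in\mathbb Z}\ r(T+2-r).
$$

Taking $r=2$ shows that $F\ge 2T$.

**Theorem** (Fan, Kosut and Wagner [1, Theorem 1]). *Suppose that $N\ge F+1$.*

1. *If $0\le R<\frac1{N-T}$, then $(R,D)$ is not achievable for any finite $D$.*
2. *If $\frac1{N-T}\le R\le\frac1{N-2T}$, then the following pair is achievable:*
$$
\left(R,\ \frac{F\,(N-T)\bigl(1-(N-2T)R\bigr)}{NT}\right).
$$

### Previous work

The substance of the theorem is part 2. The proof in [1] adapts the polytope codes of Kosut, Tong and Tse [2].

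Kong, Wang, Roth and Tamo [3] later proved lower bounds that contain part 1. Using list-decodable codes and repetition codes, they also improved the distortion for some parameters at rates above $1/(N-T)$. At rate $1/(N-T)$ they rely on [1]. I know of no proof of part 2 in full other than that of Fan, Kosut and Wagner.

### What is new

The contribution is a simpler proof. In [1] the decoder builds a "syndrome graph" on the received packets and certifies packets by examining its cliques. The hardest step, Lemma 5 there, counts the certified packets. It adds edges to the graph until a saturation condition holds, and then decomposes the vertex set around a vertex with the most non-neighbours.

We compare the possible sources with one another directly, so no graph is needed and the decoder is correct by definition. We also use one explicit code for the whole range of rates.

| Proof in [1] | Proof here |
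|---|---|
| Inductive construction of an integer generator matrix (Lemma 1) | Lagrange's formula |
| Syndrome graph, clique decoder, its correctness, and the extremal graph lemma (Lemmas 2–5) | One two-paragraph lemma |
| $N$ layered polytope codes with merged syndrome graphs, then time-sharing with an MDS code | One curve |

Several ingredients are borrowed. Arithmetic over the reals with cheap quadratic side information comes from [1, 2], and our code is a variant of theirs. The cyclic placement of the source symbols comes from [1]. Decoding through a list of nearby codewords is the approach of [3]. Polynomial evaluation is the idea of Reed and Solomon, and part 1 is Singleton's argument.

The count in the first paragraph of the lemma's proof is the Erdős–Gallai bound $\lfloor (T+2)^2/4\rfloor$ on the order of a $T$-uniform critical hypergraph with transversal number two [4] (see also [5]). We prove it in place. No result from the references is assumed.

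Sections 2 and 3 are the entire proof. Section 4 is an optional complement, showing that the constant $F$ is not an artifact of the construction.

## 2. The lemma

A *curve* is a map $p:\mathbb R\to\mathbb R^m$ whose coordinates are polynomials of degree less than $N-T$. Its *table* is the array of squared Euclidean distances $\|p(i)-p(j)\|^2$ for $i,j\in[N]$. Given points $y_1,\dots,y_N\in\mathbb R^m$, we say that $p$ *hits* the index $i$ if $p(i)=y_i$, and that it *misses* $i$ otherwise.

**Lemma.** *Let $\mathcal P$ be a nonempty finite family of curves with the same table, each missing at most $T$ indices. Then all but at most $F$ indices are hit by every curve in $\mathcal P$.*

*Proof.* Choose a minimal subfamily $p_1,\dots,p_r$ that together hit every index hit by some member of $\mathcal P$. By minimality, each $p_s$ hits an index $j_s$ that the other $r-1$ curves miss. So each $p_s$ misses $r-1$ of the indices $j_1,\dots,j_r$, and therefore at most $T-r+1$ others. The number of indices missed by at least one of $p_1,\dots,p_r$ is thus at most
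$$
r+r(T-r+1)=r(T+2-r)\le F .
$$

Now let $i$ be hit by all of $p_1,\dots,p_r$, and let $p\in\mathcal P$. We show that $p$ hits $i$. Consider
$$
h(t)=\|p(t)-y_i\|^2-\|p(t)-p(i)\|^2 .
$$
The terms $\|p(t)\|^2$ cancel, so $h$ is a polynomial of degree less than $N-T$. If $p$ hits $j$, then some $p_s$ hits both $j$ and $i$. Since $p_s$ and $p$ have the same table,
$$
\|p(j)-y_i\|=\|p_s(j)-p_s(i)\|=\|p(j)-p(i)\|,
$$
and so $h(j)=0$. Hence $h$ has at least $N-T$ roots and vanishes identically. In particular $\|p(i)-y_i\|^2=h(i)=0$. ∎

## 3. Proof of the theorem

### Part 1

In a feasible code with finite $D_T$,

$$
\text{the encodings of distinct sources differ in more than } T \text{ packets.}\tag{1}
$$

Otherwise the adversary could turn the encoding of some $x$ into that of some $x'\ne x$. The decoder would output $x'$, and the distortion would be infinite.

By (1), the first $N-T$ packets determine the source, so $K^n\le K^{(N-T)\ell}$. Every such code therefore has rate at least $1/(N-T)$, which proves part 1.

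### Part 2

Note that $N-2T\ge1$, because $N>F\ge 2T$. Write
$$
1/R=N-2T+\theta T,\qquad 0\le\theta\le1 .
$$
Let $m$ be a large integer and put $a=\lfloor\theta m/N\rfloor$. Implied constants below do not depend on $m$.

**Encoder.** Choose sets $S_1,\dots,S_m\subseteq[N]$ as follows. Take $a$ copies of each of the $N$ cyclic intervals of length $N-T$, and call these sets *long*. Let the remaining $m-aN$ sets equal $[N-2T]$, and call them *short*. Each index lies in exactly $a(N-T)$ long sets.

The source consists of one block of $m$ symbols for each pair $(c,i)$ with $i\in S_c$. We read this block as an integer $x_{c,i}\in[0,K^m)$. The source length is
$$
n=m\bigl(m(N-2T)+aNT\bigr)=m^2/R+O(m).
$$

Let $p_x$ be the curve whose $c$-th coordinate is
$$
N!\sum_{i\in S_c}x_{c,i}\prod_{j\in S_c\setminus\{i\}}\frac{t-j}{i-j}. \tag{2}
$$
This polynomial has degree less than $|S_c|$ and takes the value $N!\,x_{c,i}$ at each $i\in S_c$. So the point $p_x(i)$ determines all blocks with second index $i$.

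*Packet $i$ consists of the point $p_x(i)$ and the table of $p_x$.*

**Rate.** The denominator $\prod_j(i-j)$ in (2) divides $(i-1)!\,(N-i)!$, and hence divides $N!$. So for $t\in[N]$, each of the $m$ coordinates of $p_x(t)$ is an integer of absolute value $O(K^m)$, and fits in $m+O(1)$ symbols. The table consists of $N^2$ integers of size $O(mK^{2m})$, and fits in $O(m)$ symbols. We may therefore take $\ell=m^2+O(m)$, and the rate $\ell/n$ tends to $R$ as $m\to\infty$.

**Decoder.** Call a source a *candidate* if its encoding differs from the received word in at most $T$ packets. The true source is always a candidate. At each of the $n$ positions, output the common symbol if all candidates agree there, and output $e$ otherwise. No unerased symbol is ever wrong.

If no packet is altered, the curve of any candidate agrees with the true curve at $N-T$ indices, and so equals it. The true source is then the only candidate. Hence the code is feasible.

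**Distortion.** The encodings of any two candidates agree in at least $N-2T\ge1$ packets. So their curves have the same table. They also have the same $c$-th coordinate whenever $S_c$ is short, since that coordinate has degree less than $N-2T$. Thus erasures occur only in blocks $x_{c,i}$ with $S_c$ long.

Let $y_i$ be the point in the $i$-th received packet, or any point if that packet is malformed. By the Lemma, the candidates' curves all agree at all but at most $F$ indices $i$. Each exceptional index lies in $a(N-T)$ long sets, so at most $Fa(N-T)$ blocks contain an erasure. Therefore, as $m\to\infty$,
$$
D_T\le\frac{Fa(N-T)\,m}{n}\ \longrightarrow\ \frac{F(N-T)\,\theta R}{N}
=\frac{F\,(N-T)\bigl(1-(N-2T)R\bigr)}{NT}.
$$
This proves part 2. ∎

**Remark.** For fixed $N$, the decoder runs in time polynomial in $n$. Every candidate can be found by interpolating through one of the $\binom NT$ sets of $N-T$ received points and then re-encoding to check it.

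## 4. Complement: every code near the minimum rate leaves $F$ packets in doubt

Theorem 3 of [1] uses a Hadamard matrix construction to show that, when $T>1$ and $N=F$, the codes of that paper can leave every packet undetermined. A counting argument gives a statement of this kind for arbitrary codes and all $N\ge F$.

**Proposition.** *Let $N\ge F$. Consider a feasible code with finite $D_T$ such that*
$$
K^n>\binom N{T+1}K^{(N-T-1)\ell}. \tag{3}
$$
*Then for some received word there are $F$ indices $i$ at which the candidates do not all have the same $i$-th packet.*

Condition (3) eventually holds for any sequence of codes with $n\to\infty$ and rate tending to $1/(N-T)$.

*Proof.* For each set $S\subseteq[N]$ of size $T+1$, at most $K^{(N-T-1)\ell}$ sources are uniquely determined by their packets outside $S$. By (3), some source $x$ is not so determined for any $S$. For each $S$, choose $x^S\ne x$ with the same packets as $x$ outside $S$. By (1), the encodings of $x^S$ and $x$ differ at every index of $S$.

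Let $r=\lfloor T/2\rfloor+1$, so that $r\le T$ and $r(T+2-r)=F$. Choose disjoint subsets $J=\{j_1,\dots,j_r\}$ and $B_1,\dots,B_r$ of $[N]$ with $|B_s|=T+1-r$. Together they contain $F$ indices. Form the received word from the encoding of $x$ by replacing packet $j_s$ with packet $j_s$ of $x^{J\cup B_s}$, for each $s$.

Then $x$ is a candidate, since $r\le T$. Each $x^{J\cup B_s}$ is also a candidate, since its encoding agrees with the received word outside the $T$ indices of $(J\cup B_s)\setminus\{j_s\}$. At each of the $F$ chosen indices, one of these candidates has a different packet from $x$. ∎

The proposition concerns packets rather than source symbols. It does not assert that the distortion in the theorem is optimal.
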